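\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assu}{Assumption}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}

\title[Lagrangian intersections in plumbings]{Lagrangian intersections in plumbings\\ without Floer homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Blakey--Bonciocat's lower bound for degenerate Lagrangian intersections in plumbings of cotangent bundles, using one cobordism of Floer strips and the Mayer--Vietoris sequence. The proof removes their orientability hypothesis and extends to a cuplength bound.
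\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and context}
This article reproves, by a classical method, an intersection theorem that was discovered through Floer homotopy theory (cf.\ Theorem \ref{thm:main}). We describe the problem and the method in turn. All (co)homology has $\bbZ/2$-coefficients.

\subsubsection{Lagrangian intersections}
Hofer \cite{Hof88} and Floer \cite{Flo89} showed that a closed connected Lagrangian $L$ in a closed symplectic manifold $(M,\omega)$, with $\omega\vert_{\pi_2(M,L)}=0$, meets each of its Hamiltonian images in at least $c_{\bbZ/2}(L)$ points, transversely or not. Here, the \emph{cuplength} $c_{\bbZ/2}(L)$ is the least $k$ for which every product of $k$ cohomology classes of positive degree vanishes. Hirschi--Porcelli \cite{HP22} extended this to generalized cohomology. For pairs $(L_0,L_1)$ which are not Hamiltonian isotopic, Blakey \cite{Bla24} obtained bounds from Steenrod squares and from the action of $H^*(L_i)$ on Floer homology.

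Neither of these need detect anything for the two cores of a plumbing along a submanifold $C$. Blakey--Bonciocat \cite{BB25} nevertheless found two action levels whenever $C$ is connected, orientable, and of positive dimension. They build a family of Floer spectra over a space of Maslov data, compare it with a family of Thom spectra, and prove that it is non-constant using $p$-local splittings and the stable homotopy groups of spheres.

\subsubsection{Hofer's method}
Hofer's argument needs no Floer complex. One starts from a Cauchy--Riemann problem whose solutions are the constant maps, deforms the equation, and follows the fundamental class of the solution space. Stretching the domain then produces intersection points. We will use the variant in which a Hamiltonian term is switched on over a long piece of a strip with Morse--Bott ends, cf.\ Schwarz \cite{Sch98} and especially Albers--Hein \cite{AH16}, whose Lagrangian application is to $L_0=L_1$. Our setting is as follows.

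\begin{assu}\label{assu:main}\leavevmode
\begin{enumerate}
\item $(M,\omega=d\lambda)$ is a Liouville manifold containing exact Lagrangians $L_0$ and $L_1$, each closed or cylindrical at infinity.
\item The intersection $C\equiv L_0\cap L_1$ is clean, closed, connected, and of dimension $m\geq1$.
\item The map $H_*(L_0\cup L_1)\to H_*(M)$ is injective.
\end{enumerate}
\end{assu}

\subsubsection{Combining the two}
Let $I\equiv[0,1]$, let $\scrP$ be the space of continuous paths $I\to M$ from $L_0$ to $L_1$, and let $\iota:C\to\scrP$ be the inclusion of the constant paths. The class $[C]$ may well vanish in $L_0$, in $L_1$, and in $M$. However, Hofer's method only needs it to survive in $\scrP$.

\begin{example}\label{example:toy}
Plumb two copies of $T^*S^2$ along the equator $C$. A disk in $\scrP$ bounding $\iota(C)$ would give disks $D_i$ in $L_i$ bounding $C$, together with a homotopy between them in $M$ relative to $C$. This is impossible: $M$ retracts onto four hemispheres glued along $C$, and the sphere $D_0\cup D_1$ is homologically non-trivial there.
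\end{example}

\subsection{Main result}
Given exact Lagrangians $L_i'$ and primitives $f_i'$ of $\lambda\vert_{L_i'}$, the \emph{action} of $p\in L_0'\cap L_1'$ is $f_1'(p)-f_0'(p)$.

\begin{thm}\label{thm:main}
Let $C$ be a closed connected manifold of positive dimension, embedded in smooth manifolds $Q_0$ and $Q_1$ with both normal bundles identified with $NC\to C$. Let $M\equiv T^*Q_0\cup_{NC}T^*Q_1$ be the plumbing, with cores $L_i\cong Q_i$, and let $L_i'\equiv\phi_i(L_i)$ for compactly supported Hamiltonian diffeomorphisms $\phi_i$. Then $L_0'\cap L_1'$ has at least 2 (possibly degenerate) points. Unless it is infinite, it has 2 points of distinct action.
\end{thm}

For orientable $C$, this is the main theorem of \cite{BB25}; the non-orientable case is predicted there. Appendix \ref{appendix:cup} improves 2 to $c_{\bbZ/2}(C)$.

\begin{rem}
The words ``unless it is infinite'' cannot be omitted, since the undeformed pair meets in $C$, on which the action is constant. They are implicit in \cite{BB25}, whose proof takes the intersection to be finite, and the related results of \cite{Bla24} are stated for discrete intersections.
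\end{rem}

\begin{rem}
We use only Assumption \ref{assu:main}. A plumbing satisfies it by construction: the cores are exact, they meet cleanly in $C$, and $M$ is the completion of a regular neighborhood of $L_0\cup L_1$. As in \cite{BB25}, we regard $M$ as a Liouville manifold. This loses nothing when $Q_i$ is an arbitrary open manifold. Indeed, choose compact codimension 0 submanifolds of the $Q_i$ over whose interiors the plumbing and both isotopies take place. Replacing the $Q_i$ by the doubles of these submanifolds changes neither the intersection points nor their actions.
\end{rem}

The proof has three steps. First, every neighborhood of a certain space of Floer strips carries the class $[C]$ (Proposition \ref{prop:cobordism}). Second, $\iota_*[C]\neq0$, for the reason seen in Example \ref{example:toy} (Lemma \ref{lem:mv}). Third, if there is only one action level, then the middle paths of these strips are close to Hamiltonian chords. A finite set of chords has a neighborhood with no homology in degree $m$, and this gives a contradiction.

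No gluing, gradings, orientations, or spectra are involved, and the Hamiltonian is never made non-degenerate. The elliptic theory we quote consists of the three standard facts in Subsection \ref{subsec:facts}.

\begin{rem}
The first and third steps adapt \cite{Hof88,AH16}. In particular, deducing decay from an action--energy inequality follows \cite{AH16}, and the finite-dimensional perturbation in Proposition \ref{prop:cobordism} is of the kind used in \cite{HP22}. The use of the topology of the path space in such estimates goes back to Floer \cite{Flo89}. The second step is an elementary substitute for the map $\scrP\to\Omega\Sigma C$ of \cite{BB25}, which suggested it.
\end{rem}

\section{Floer strips}
\subsection{Floer data and action}\label{subsec:data}
Let $H\in C^\infty(I\times M)$ be a compactly supported Hamiltonian whose flow $\phi^t$ has $\phi^1=\phi_1^{-1}\phi_0$, where $\omega(X_{H_t},\cdot)=-dH_t$. Denote by $\chi\subset\scrP$ the set of its \emph{chords}, i.e., of solutions to $\dot x=X_{H_t}(x)$. These correspond bijectively to the points $p=\phi_0(x(0))=\phi_1(x(1))$ of $L_0'\cap L_1'$.

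Write $\phi_i^*\lambda=\lambda+dS_i$ with $S_i$ compactly supported, so that $f_i\equiv f_i'\circ\phi_i-S_i$ is a primitive of $\lambda\vert_{L_i}$. Since $C$ is connected, we may add a constant to $f_1'$ to arrange $f_0=f_1$ on $C$. For smooth $\gamma\in\scrP$, set
\[
\calA_H(\gamma)\equiv f_1(\gamma(1))-f_0(\gamma(0))-\int_I\gamma^*\lambda+\int_IH_t(\gamma(t))\,dt.
\]
By Cartan's formula, $S_0-S_1\circ\phi^1=\int_I(\lambda(X_{H_t})-H_t)\circ\phi^t\,dt$, as both sides are compactly supported primitives of $(\phi^1)^*\lambda-\lambda$. Evaluating at $x(0)$ shows that $\calA_H(x)$ is the action of $p$. We may therefore work with chords.

Fix an $\omega$-compatible almost complex structure $J$ of contact type at infinity, and use the metric $\omega(\cdot,J\cdot)$. Fix a smooth non-increasing function $\beta$ which is 1 on $(-\infty,0]$ and 0 on $[1,\infty)$, and put $\beta_R(s)\equiv\beta(\abs{s}-R)$. For $\rho\in I$ and $R\geq1$, let $\scrF(\rho,R)$ be the set of smooth maps $u:Z\equiv\bbR_s\times I_t\to M$ such that
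\begin{equation}\label{eq:floer}
\begin{cases}
\dbar_{\rho,R}u\equiv\partial_su+J\big(\partial_tu-\rho\beta_R(s)X_{H_t}(u)\big)=0,\\
u(s,i)\in L_i,\\
E(u)\equiv\int_Z\abs{\partial_su}^2<\infty,\\
u(s,\cdot)\text{ converges uniformly to a point }u(\pm\infty)\in C\text{ as }s\to\pm\infty.
\end{cases}
\end{equation}
The first variation of the action is $d\calA_H(\gamma)\xi=-\int_I\omega(\xi,\dot\gamma-X_{H_t})\,dt$. Hence, the function $a(s)\equiv\calA_{\rho\beta_R(s)H}(u(s,\cdot))$ satisfies
\begin{equation}\label{eq:action}
a'(s)=-\int_I\abs{\partial_su}^2\,dt+\rho\beta_R'(s)\int_IH_t(u)\,dt.
\end{equation}

\subsection{Standard analytic facts}\label{subsec:facts}
For $c\in C$, let $A_c\equiv J\partial_t$ act on $W^{1,2}$-paths in $T_cM$ from $T_cL_0$ to $T_cL_1$. This operator is self-adjoint in $L^2$ with compact resolvent. By cleanness, its kernel consists of the constant paths in $T_cC$. The kernel thus has constant dimension, so the non-zero eigenvalues stay away from 0 uniformly over the compact manifold $C$. Let $\delta>0$ be smaller than all of their absolute values. A subscript $\delta$ on a Sobolev space indicates that sections are multiplied by $e^{\delta\abs{s}}$ before taking the norm.

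Let $\calB$ be the space of $W^{1,4}_{\mathrm{loc}}$-maps $u:Z\to M$ with $u(s,i)\in L_i$ for which there are points $u(\pm\infty)\in C$ such that $\abs{du}$ and $\dist(u,u(\pm\infty))$ lie in $L^4_\delta$ on the respective ends. We use the following facts, none of which asserts that a solution exists.

\begin{itemize}
\item[(F1)] \emph{Maximum principle.} A single compact set $K\subset M$ contains the image of every $u\in\scrF(\rho,R)$, for all $\rho$ and $R$. This is \cite[Lemma 7.2]{AS10}, applied outside a large Liouville domain containing $C$ and the support of $H$.

\item[(F2)] \emph{No bubbling.} A bound on $E(u)$ gives a bound on the derivatives of $u\in\scrF(\rho,R)$ of each order, uniformly on $Z$ and independently of $\rho$ and $R$. This is the usual rescaling argument and elliptic estimate, since exactness excludes non-constant holomorphic spheres and disks, cf.\ \cite[Chapter 4, Appendix B]{MS12}.

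\item[(F3)] \emph{Fredholm property.} For all sufficiently small $\delta$, the space $\calB$ is a smooth Banach manifold. Its tangent vectors at $u$ are the sections of $u^*TM$ which are tangent to $L_i$ along the boundary and which, on each end, differ from a constant in $T_{u(\pm\infty)}C$ by an element of $W^{1,4}_\delta$. Moreover, $\dbar_{\rho,R}$ is a section, smooth in $(\rho,u)$, of the bundle $\calE\to\calB$ with fibers $L^4_\delta(u^*TM)$. Its zeros are smooth maps, and its linearization at each zero is Fredholm. Cf.\ \cite[Section 7.1]{FOOO09} or \cite{Sch16}; the weight replaces $A_c$ by the invertible operators $A_c\pm\delta$, which reduces the linear theory to that of \cite{Flo88}.
\end{itemize}

We identify $C$ with the set of constant maps in $\calB$. For each $s$, the continuous map $\ev_s:\calB\to\scrP$, $u\mapsto u(s,\cdot)$, restricts to $\iota$ on $C$.

\subsection{Compactness}
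Strips cannot break at their ends, because $C$ is the entire intersection and lies in one action level. The next inequality makes this quantitative.

\begin{lem}\label{lem:quadratic}
There is a $\kappa>0$ such that $\abs{\calA_0(\gamma)}\leq\kappa\int_I\abs{\dot\gamma}^2\,dt$ for every smooth $\gamma\in\scrP$ with image in $K$.
\end{lem}

\begin{proof}
Let $\ell$ be the length of $\gamma$. By Cauchy--Schwarz, it suffices to show $\calA_0(\gamma)=O(\ell^2)$. Compactness of $K$ gives $\calA_0(\gamma)=O(1+\ell)$, so we may assume $\ell$ is small. Then $\gamma$ is close to $C$. By cleanness, it lies in one of finitely many charts in which $L_0$ and $L_1$ are linear subspaces. In such a chart, the distance to $L_1$ is a norm on $L_0/(L_0\cap L_1)$, so some $c\in C$ is within $O(\ell)$ of $\gamma(0)$. The straight cone on $\gamma$ with vertex $c$ has area $O(\ell^2)$, and its two straight edges lie in $L_0$ resp.\ $L_1$. By Stokes' theorem and $f_0(c)=f_1(c)$, the integral of $\omega$ over this cone is $\pm\calA_0(\gamma)$.
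\end{proof}

\begin{lem}\label{lem:energy}
Every $u\in\scrF(\rho,R)$ satisfies $E(u)\leq2\rho\max\abs{H}$. For $\tau\geq0$, its energy on either end $\{\pm s\geq R+1+\tau\}$ is at most $E(u)e^{-\tau/\kappa}$.
\end{lem}

\begin{proof}
For $\abs{s}\geq R+1$, we have $\abs{\partial_tu}=\abs{\partial_su}$, so Lemma \ref{lem:quadratic} and \eqref{eq:action} give
\begin{equation}\label{eq:decay}
\abs{a(s)}\leq\kappa\int_I\abs{\partial_su}^2\,dt=-\kappa a'(s).
\end{equation}
Thus $a$ is monotone and integrable on each end, and so $a(\pm\infty)=0$. Integrating \eqref{eq:action} over $\bbR$ proves the first claim, since $\int\abs{\beta_R'}=2$. It also follows that, on either end, $\abs{a(s)}$ is the energy of $u$ beyond $s$. Integrating the differential inequality \eqref{eq:decay} proves the second claim.
\end{proof}

In particular, (F2) applies to all of our strips at once. From now on, we fix $\delta<1/(4\kappa)$ small enough for (F3).

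\begin{lem}\label{lem:compact}
The zero set of $\dbar_{\rho,R}$ in $\calB$ is $\scrF(\rho,R)$. For each $R$, the set $\scrF_R\equiv\{(\rho,u):u\in\scrF(\rho,R)\}$ is compact in $I\times\calB$.
\end{lem}

\begin{proof}
A zero in $\calB$ satisfies \eqref{eq:floer} by the H\"older and Sobolev inequalities. Conversely, let $(\rho,u)\in\scrF_R$. Since $\abs{du}$ is bounded by (F2), Lemma \ref{lem:energy} gives
\[
\lVert du\rVert_{L^4([s,s+1]\times I)}=O\big(e^{-\abs{s}/(4\kappa)}\big)
\]
uniformly over $\scrF_R$. By Morrey's inequality, a bound of the same form holds for the diameter of $u([s,s+1]\times I)$. Summing a geometric series, it also holds for $\dist(u(s,t),u(\pm\infty))$ when $\pm s\geq0$. Hence $u\in\calB$, and the $L^4_\delta$-norms of $\abs{du}$ and $\dist(u,u(\pm\infty))$ over $\{\pm s\geq T\}$ tend to 0 as $T\to\infty$, uniformly over $\scrF_R$.

By (F1), (F2), and Arzel\`a--Ascoli, any sequence in $\scrF_R$ has a subsequence along which $\rho$ and $u(\pm\infty)$ converge and $u$ converges in $C^\infty_{\mathrm{loc}}$. The uniform estimate on the ends shows that the limit lies in $\scrF_R$ and that the convergence takes place in $I\times\calB$.
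\end{proof}

\subsection{The cobordism}
\begin{lem}\label{lem:regular}
We have $\scrF(0,R)=C$, and $\dbar_{0,R}$ is transverse to the zero section.
\end{lem}

\begin{proof}
When $\rho=0$, Lemma \ref{lem:energy} gives $E(u)=0$, so $u$ is constant. The linearization at $c\in C$ is $\partial_s+A_c$, which has closed image by (F3). Suppose that $\eta$, with $e^{-\delta\abs{s}}\eta\in L^{4/3}$, annihilates this image. Given an eigenfunction $A_c\zeta=\mu\zeta$, put $h(s)\equiv\int_I\langle\eta(s,t),\zeta(t)\rangle\,dt$. Testing against the image of $\psi(s)\zeta(t)$, for compactly supported $\psi$, gives
\[
\int_\bbR(\psi'+\mu\psi)h\,ds=0,
\]
so $h(s)=h_0e^{\mu s}$. If $\mu\neq0$, then $\abs{\mu}>\delta$, and the growth condition on $\eta$ forces $h_0=0$. If $\mu=0$, then $\zeta\in T_cC$, so we may also take $\psi$ equal to 0 near $-\infty$ and to 1 near $+\infty$; again $h_0=0$. The eigenfunctions span a dense subspace of the domain of $A_c$, hence of $L^4(I;T_cM)$. Therefore $\eta=0$.
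\end{proof}

\begin{prop}\label{prop:cobordism}
If an open set $V\subset\calB$ contains $\scrF(1,R)$ for some $R$, then $[C]\in H_m(\calB)$ lies in the image of $H_m(V)$.
\end{prop}

\begin{proof}
The manifold $\calB$ has smooth bump functions, since the fourth power of the $W^{1,4}_\delta$-norm is smooth. By (F3) and Lemma \ref{lem:compact}, there are thus finitely many smooth sections $\sigma_1,\ldots,\sigma_N$ of $\calE$ which span the cokernel of the linearization of $\dbar_{\rho,R}$ at every $(\rho,u)\in\scrF_R$. Consider the equation
\[
\dbar_{\rho,R}u=\rho\sum_jw_j\sigma_j(u),\qquad(\rho,u,w)\in I\times\calB\times\bbR^N.
\]
Along $\scrF_R\times\{0\}$, its linearization in $(u,w)$ is onto. This holds for $\rho>0$ by construction and for $\rho=0$ by Lemma \ref{lem:regular}. Near this compact set, the solutions therefore form a finite-dimensional manifold whose boundary lies over $\rho\in\{0,1\}$. In that manifold, choose a relatively compact open neighborhood $W$ of $\scrF_R\times\{0\}$ such that $u\in V$ whenever $(1,u,w)\in W$.

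The projection to $\bbR^N$ has no zero on the compact set $\overline W\setminus W$. Hence, for small $w$, its fiber $W_w\subset W$ is compact, and the part of $W_w$ over $\rho=0$ is exactly $C$. By Sard's theorem, we may choose such a $w$ which is a regular value on both $W$ and $\partial W$. The component of $W_w$ containing $C$ is then a compact $(m+1)$-manifold mapping to $\calB$. Its boundary consists of $C$ and a closed manifold mapping to $V$.
\end{proof}

\section{Proof of main result}
\subsection{Preliminary considerations}
The following lemma is the only place where we use Assumption \ref{assu:main}(3).

\begin{lem}\label{lem:mv}
The map $\iota_*:H_*(C)\to H_*(\scrP)$ is injective.
\end{lem}

\begin{proof}
Let $z$ be a singular cycle in $C$ such that $\iota z=\partial b$ for a chain $b$ in $\scrP$. Evaluating paths at $t=i$ takes $b$ to a chain $b_i$ in $L_i$ with $\partial b_i=z$. Let $P$ be the prism operator of the homotopy $\scrP\times I\to M$, $(\gamma,t)\mapsto\gamma(t)$. Then
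\[
\partial Pb=(b_0+P\iota z)+b_1,
\]
and $P\iota z$ is a chain in $C$. The right side is thus the sum of a chain in $L_0$ and a chain in $L_1$. It bounds in $M$, so its class in $H_*(L_0\cup L_1)$ is zero by Assumption \ref{assu:main}(3). The Mayer--Vietoris sequence applies to $L_0\cup L_1$, since $C$ has a tubular neighborhood in each $L_i$. Its connecting map sends this class to $[\partial b_1]=[z]\in H_*(C)$. Hence $[z]=0$.
\end{proof}

Next, we let $R$ tend to infinity.

\begin{lem}\label{lem:stretch}
Let $U\subset\scrP$ be an open set containing $\chi$. Suppose $u_n\in\scrF(1,R_n)$ and $s_n\in\bbR$ satisfy $R_n-\abs{s_n}\to\infty$ and $u_n(s_n,\cdot)\notin U$. Then a subsequence of $u_n(s_n+\cdot,\cdot)$ converges in $C^\infty_{\mathrm{loc}}$ to a strip $v$, the limits
\[
a^\pm\equiv\lim_{s\to\pm\infty}\calA_H(v(s,\cdot))
\]
are actions of chords, and $a^->a^+$.
\end{lem}

\begin{proof}
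By (F1), (F2), and Lemma \ref{lem:energy}, a subsequence converges to a strip $v$ with image in $K$, bounded derivatives, and finite energy. It solves $\partial_sv+J(\partial_tv-X_{H_t}(v))=0$, so
\[
\frac{d}{ds}\calA_H(v(s,\cdot))=-\int_I\abs{\partial_sv}^2\,dt=-\int_I\abs{\partial_tv-X_{H_t}(v)}^2\,dt.
\]
Since the energy is finite, this quantity tends to 0 along some sequence $s\to+\infty$ and some sequence $s\to-\infty$. By Arzel\`a--Ascoli, the paths $v(s,\cdot)$ converge in $C^1$ along subsequences of these, and the limits are chords. By monotonicity, $a^\pm$ exist and are the actions of these chords. Finally, $v(0,\cdot)\notin U$ is not a chord, so the derivative above is negative at $s=0$.
\end{proof}

\subsection{Lagrangian intersections}\label{subsec:intersections}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Subsection \ref{subsec:data}, it suffices to assume that $\chi$ is finite (possibly empty) and to find two chords of distinct action. The path space $\scrP$ is a Banach manifold, so $\chi$ has a neighborhood $U$ which is a disjoint union of contractible open sets. Since $m\geq1$, we have $H_m(U)=0$.

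Suppose $\scrF(1,R)\subset\ev_0^{-1}(U)$ for some $R$. By Proposition \ref{prop:cobordism}, the class $\iota_*[C]=(\ev_0)_*[C]$ then comes from $H_m(U)=0$, contradicting Lemma \ref{lem:mv}. Hence, for every $n\geq1$, there is a $u_n\in\scrF(1,n)$ with $u_n(0,\cdot)\notin U$. Lemma \ref{lem:stretch}, with $s_n=0$, gives two chords of distinct action.
\end{proof}

\appendix
\section{The cuplength bound}\label{appendix:cup}
Evaluating at several values of $s$ gives a stronger statement.

\begin{thm}
In the setting of Theorem \ref{thm:main}, or more generally under Assumption \ref{assu:main}, suppose $L_0'\cap L_1'$ is finite. Then it contains at least $c_{\bbZ/2}(C)$ points of pairwise distinct action.
\end{thm}

\begin{proof}
Put $k\equiv c_{\bbZ/2}(C)-1$, and choose classes $\alpha_1,\ldots,\alpha_k\in H^*(C)$ of positive degree with non-zero product. By Poincar\'e duality and the maximality of $k$, this product has degree $m$, so it is non-zero on $[C]$. By the dual of Lemma \ref{lem:mv}, we may write $\alpha_j=\iota^*\widetilde\alpha_j$.

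Take $U$ as in Subsection \ref{subsec:intersections}. Given $R$, put $s_j\equiv jR/(k+1)$ and $V_j\equiv\ev_{s_j}^{-1}(U)$. The class
\[
\ev_{s_1}^*\widetilde\alpha_1\smile\cdots\smile\ev_{s_k}^*\widetilde\alpha_k\in H^m(\calB)
\]
is non-zero on $[C]$. It vanishes on $V_1\cup\cdots\cup V_k$, because its $j$-th factor vanishes on the open set $V_j$. By Proposition \ref{prop:cobordism}, some $u_R\in\scrF(1,R)$ lies in none of the $V_j$.

Let $R\to\infty$ and apply Lemma \ref{lem:stretch} at each $s_j$, passing to a common subsequence. We obtain strips $v_j$ and actions of chords $a_j^->a_j^+$. By \eqref{eq:action}, $\calA_H(u_R(s,\cdot))$ is non-increasing on $[-R,R]$. Since $s_{j+1}-s_j\to\infty$, it follows that $\calA_H(v_j(s,\cdot))\geq\calA_H(v_{j+1}(-s,\cdot))$ for every $s$, whence $a_j^+\geq a_{j+1}^-$. Thus $a_1^->\cdots>a_k^->a_k^+$ are $k+1$ distinct actions.
\end{proof}

\end{document}
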